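\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ci}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\nh}[1]{\|#1\|_{H^{1/2}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness at the critical Sobolev index]
{Well-Posedness at the Critical Sobolev Index and Blow-up\\
for Camassa-Holm and Novikov type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The family $m_t+u^km_x+bu^{k-1}u_xm=0$, $m=u-u_{xx}$, contains the
Camassa-Holm, Degasperis-Procesi and Novikov equations. It is well-posed in
$H^s$ for $s>3/2$, and every member examined so far has been found ill-posed in
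$H^{3/2}$. We prove, on the line and the circle, that when $b=k$ it is
well-posed in $H^{3/2}$, with unconditional uniqueness, although the velocity is
not Lipschitz. This is the only exception: for all other $k$, $b$ and
$1\le s\le 3/2$ the problem is ill-posed. When $b=k\le2$, critical solutions
of any size are global. When $b=k\ge3$, there are arbitrarily small data in
$H^{3/2}(\rr)$ whose solutions blow up by sending a wave to infinity in finite
time, even though every Schwartz datum has a global solution.
\end{abstract}

\maketitle

\section{Introduction and Results}
\label{sec:1}

We study the Cauchy problem for the generalized Camassa-Holm equation
(g-$kb$CH)
\begin{align}
\label{eq}
&u_t+u^ku_x+\p_xD^{-2}f_1+D^{-2}f_2=0,\\
\label{data}
&u(x,0)=u_0(x),\qquad x\in\rr\ \text{ or }\ \ci=\rr/2\pi\mathbb Z.
\end{align}
Here $k$ is a positive integer, $b$ is real, $D^{-2}=(1-\p_x^2)^{-1}$, and
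\[
f_1=\frac{b}{k+1}u^{k+1}+\frac{3k-b}{2}u^{k-1}u_x^2,\qquad
f_2=\frac{(k-1)(b-k)}{2}u^{k-2}u_x^3 .
\]
For all $k$, $b$ and $s\ge1$ we decide whether this problem is well-posed in
$H^s$. At the critical index $s=3/2$ the answer is not the one that the known
cases suggest. For each degree of nonlinearity there is exactly one equation,
namely $b=k$, which is well-posed in $H^{3/2}$.

In terms of the momentum $m=u-u_{xx}$, the local form of \eqref{eq} is
\begin{equation}
\label{local}
m_t+u^km_x+bu^{k-1}u_xm=0 .
\end{equation}
For $k=1$ this is the $b$-family \cite{hs}, and for $k=2$ it is the $b$-Novikov
family. The pairs $(k,b)=(1,2)$, $(1,3)$ and $(2,3)$ give the integrable
equations of Camassa-Holm (CH) \cite{ch}, Degasperis-Procesi (DP) \cite{dp} and
Novikov (NE) \cite{nov}. Every member has peakon and multi-peakon solutions on
the line and the circle \cite{gh}.

By a {\it solution} in $H^s$, $s\ge1$, we mean a function $u\in C([0,T];H^s)$
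which satisfies \eqref{eq} in distributions, with $f_2$ integrable in space and
time. The condition on $f_2$ is automatic if $k=1$, $b=k$ or $s\ge7/6$. The
problem is {\it well-posed} in $H^s$ if every point of $H^s$ has a neighborhood
$\mathcal U$ and a time $T>0$ such that:
\begin{itemize}
\item each $u_0\in\mathcal U$ has a solution on $[0,T]$;
\item any other solution with the same datum agrees with it while both exist;
\item the data-to-solution map $\mathcal U\to C([0,T];H^s)$ is continuous.
\end{itemize}

Himonas and Holliman \cite{hh14} proved well-posedness for $s>3/2$ and all
$k,b$. For $s<3/2$, ill-posedness was obtained from 2-peakon solutions for CH
\cite{by}, DP \cite{hhg}, the $b$-family with $b>1$ \cite{hgh} and $b<1$
\cite{nz}, NE \cite{hhk}, and the $b$-Novikov family with $b>2$ \cite{hh22}.
Himonas, Holliman and Kenig \cite{hhk} left the case $s=3/2$ open. Guo, Liu,
Molinet and Yin \cite{glmy} then proved norm inflation in $H^{3/2}$ for CH, DP,
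NE and part of the $b$-family. On the line, this was extended by Guo and Ye
\cite{gy} to $k=1$, $b\ne1$, and by Geba, Himonas and Holliman \cite{ghh} to
$k=2$, $b\ge3$. The positive results near the critical index
\cite{dan,dkt,lps,yyg} concern spaces of Lipschitz functions, and the theories
of conservative solutions \cite{bc,ccl} impose an extra condition to select a
solution. Our first result needs neither.

\begin{theorem}
\label{thm:wp}
Let $b=k$. For every $u_0\in H^{3/2}$, on the line or the circle, the problem
\eqref{eq}--\eqref{data} has a solution $u\in C([0,T];H^{3/2})$ such that
\begin{equation}
\label{size}
\|u(t)\|_{H^{3/2}}\le C\|u_0\|_{H^{3/2}}\quad\text{for}\quad
0\le t\le T=\frac{c}{\|u_0\|_{H^{3/2}}^k},
\end{equation}
where $c,C>0$ depend only on $k$. The solution is unique in
$C([0,T];H^{3/2})$, and the data-to-solution map is continuous.
\end{theorem}

No smoothing is involved: if $u_0$ is not Lipschitz, then $u(t)$ is not
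Lipschitz at any time. Our second result describes the global behavior of these
solutions. On the line, the cubic nonlinearity of Novikov type is exactly the
borderline.

\begin{theorem}
\label{thm:global}
Let $b=k$.
\begin{itemize}
\item[(a)] If $k=1$ or $k=2$, the problem is globally well-posed in $H^{3/2}$
on the line and the circle. On the circle this also holds for every odd $k$.
\item[(b)] If $k\ge3$, there are arbitrarily small $u_0\in H^{3/2}(\rr)$, with
compactly supported momentum, whose solutions have a finite lifespan $T^*$ and
satisfy $\|u(t)\|_{L^\infty}\to\infty$ as $t\to T^*$.
\item[(c)] For every $k$, the solution is global if $u_0\in H^{3/2}$ and
$u_0-u_0''$ is a finite measure.
\end{itemize}
\end{theorem}

Part (c) is the usual consequence of the conservation of $\int|m|$ (see
\cite{ey} for $k=1$). We include it because it shows that the blow-up in (b)
never occurs for Schwartz data.

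Next we show that Theorem \ref{thm:wp} cannot be extended to any other
parameters. Let
\begin{equation}
\label{sstar}
s_*=2-\frac{b}{2k}.
\end{equation}
For CH, DP and NE this number is $1$, $1/2$ and $5/4$, which are the inflation
indices listed in \cite{hhk}.

\begin{theorem}
\label{thm:ill}
On the line and the circle the following hold.
\begin{itemize}
\item[(a)] Suppose that $1\le s<\min\{3/2,s_*\}$, or that $s=3/2$ and $b\ne k$.
Then the data which have a solution in $H^s$ on some time interval form a meager
subset of $H^s$.
\item[(b)] If $\max\{1,s_*\}\le s<3/2$, then well-posedness in $H^s$ fails in
every neighborhood of the peakon.
\end{itemize}
\end{theorem}

Ill-posedness was known for the parameters listed earlier. Theorem
\ref{thm:ill} covers these together with all the remaining ones. Combining it
with Theorem \ref{thm:wp} and \cite{hh14} gives the classification.

\begin{corollary}
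Let $s\ge1$. The g-$kb$CH equation is well-posed in $H^s$, on the line or the
circle, if and only if $s>3/2$, or $s=3/2$ and $b=k$.
\end{corollary}

We do not treat $s<1$, where $u_x^2$ is undefined. Global existence in
$H^{3/2}(\ci)$ for even $b=k\ge4$ remains open.

The role of $b=k$ can be seen along a characteristic, where
\[
\frac{d}{dt}u_x=\frac{k-b}{2}u^{k-1}u_x^2+\text{bounded terms}.
\]
If $b\ne k$, the quadratic term destroys an unbounded slope at once. Its absence
does not by itself give well-posedness. The vorticity in the planar Euler
equations is simply transported, yet those equations are ill-posed in the
critical space \cite{bl}, because a non-Lipschitz flow can inflate the critical
norm. In one dimension this does not happen. We solve for $\log q_\xi$ in
$H^{1/2}$, where $q$ is the flow. Then $q$ is quasisymmetric, and such maps act
boundedly on $H^{1/2}$.

These facts about changes of variables come from Teichm\"uller theory
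\cite{ba,ns}. The maps with $\log q'\in H^{1/2}$ form the Weil-Petersson class
\cite{tt,sh}, and flows of $H^{3/2}$ vector fields are known to lie in it
\cite{gr,st}. Writing a CH type equation as an ordinary differential equation in
Lagrangian variables is also a known device \cite{mi,dkt,bc}. The contribution
here is the observation that for $b=k$ the nonlinear problem closes in this
class, together with the global estimate and the blow-up construction.

The paper is arranged as follows. Section \ref{sec:2} collects the facts about
$H^{1/2}$. In Section \ref{sec:3} we construct the solutions of Theorem
\ref{thm:wp}, and in Section \ref{sec:4} we prove that they are unique. Section
\ref{sec:5} gives global existence for $k\le2$, and Section \ref{sec:6} gives
blow-up for $k\ge3$. Theorem \ref{thm:ill} is proved in Section \ref{sec:7}.
Finally, Section \ref{sec:8} contains the additional argument for odd $k$ on the
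circle.

\section{Changes of variables in $H^{1/2}$}
\label{sec:2}

We treat the line and the circle together. Functions on $\ci$ are regarded as
periodic functions on $\rr$, with norms taken over one period. In both cases
$D^{-2}f=G*f$, where $G(x)=\frac12e^{-|x|}$ and the convolution is over $\rr$.

We use Trudinger's inequality in the form (see \cite{oz})
\begin{equation}
\label{trud}
\|f\|_{L^p}\le C\sqrt p\,\nh f,\qquad 2\le p<\infty .
\end{equation}
Expanding the exponential in its power series gives two consequences. First,
\begin{equation}
\label{exp-lip}
\|e^\phi-e^\psi\|_{L^2\cap L^4}\le C_\rho\nh{\phi-\psi}
\quad\text{if}\quad \nh\phi,\ \nh\psi\le\rho .
\end{equation}
Second, for each $f\in H^{1/2}$ there is $\alpha>0$ such that
\begin{equation}
\label{exp-sq}
\int_{\{|f|>1\}}e^{\alpha f^2}dx<\infty .
\end{equation}

Let $\mathcal Q$ be the set of increasing, locally absolutely continuous
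homeomorphisms $q$ of $\rr$ with $q'=e^\phi$ and $\phi\in H^{1/2}$. In the
periodic case we also require $q(\xi+2\pi)=q(\xi)+2\pi$.

\begin{lemma}[Composition]
\label{lem:comp}
{\rm(i)} If $q\in\mathcal Q$ and $\nh\phi\le\rho$, then
\[
\nh{f\circ q}+\nh{f\circ q^{-1}}\le C_\rho\nh f .
\]
{\rm(ii)} Let $q_n,q\in\mathcal Q$. If $q_n\to q$ locally uniformly,
$\log q_n'$ is bounded in $H^{1/2}$, and $f_n\to f$ in $H^{1/2}$, then
$f_n\circ q_n^{-1}\to f\circ q^{-1}$ in $H^{1/2}$.
\end{lemma}

\noindent{\bf Proof.}
(i) Let $\phi_I$ be the mean of $\phi$ over an interval $I$. The seminorm of
$\dot H^{1/2}$ is invariant under dilations. So \eqref{trud}, applied on $I$
after rescaling, gives
\[
\frac1{|I|}\int_I|\phi-\phi_I|^p\le(C\rho\sqrt p)^p .
\]
For intervals longer than a period this follows from periodicity. Summing the
exponential series and using Jensen's inequality, we get
\[
|I|e^{\phi_I}\le|q(I)|\le C_\rho|I|e^{\phi_I}.
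\]
Also, $|\phi_I-\phi_{I'}|\le C\rho$ for adjacent intervals of equal length.
Hence $|q(I)|\le C_\rho|q(I')|$, that is, $q$ is quasisymmetric.

By the theorem of Beurling and Ahlfors \cite{ba}, $q$ extends to a
$K_\rho$-quasiconformal self-map of the upper half-plane. In the periodic case
the extension commutes with translation by $2\pi$. The square of the
$\dot H^{1/2}$ seminorm is a constant multiple of the least Dirichlet integral
of an extension. Composition with $q^{\pm1}$ therefore changes it by at most the
factor $K_\rho$ (see also \cite{ns}). For the $L^2$ norms we have
\begin{align*}
\|f\circ q^{-1}\|_{L^2}^2&\le\|f\|_{L^2}^2+\|f\|_{L^4}^2\|e^\phi-1\|_{L^2},\\
\|f\circ q\|_{L^2}^2&\le\|f\|_{L^2}^2+\|f\|_{L^4}^2\|(q^{-1})'-1\|_{L^2},
\end{align*}
and $\|(q^{-1})'-1\|_{L^2}=\|e^{\phi/2}-e^{-\phi/2}\|_{L^2}$. Now use
\eqref{trud} and \eqref{exp-lip}.

(ii) By (i) and density we may assume that $f_n=f$ is smooth, and compactly
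supported in the case of the line. Then $f\circ q_n^{-1}\to f\circ q^{-1}$ in
$L^2$. The sequence is bounded in $H^1$, since
$\|(f\circ q_n^{-1})'\|_{L^2}^2=\int(f')^2e^{-\log q_n'}d\xi$. Interpolation
finishes the proof. \qed

\section{Construction of solutions in $H^{3/2}$}
\label{sec:3}

Let $b=k$. Then \eqref{local} reads $m_t+(u^km)_x=0$, so $m(t)$ should be the
push-forward of $m_0=u_0-u_0''$ by the flow $q$ of $u^k$. The formulas below
express $u=G*m$ in terms of $\phi=\log q_\xi$.

\step{The equation for $\phi$.}
Write $w_0=u_0'$. For $\phi\in H^{1/2}$ put
$d_\phi(\xi,\zeta)=\big|\int_\zeta^\xi e^\phi\big|$ and
\begin{equation}
\label{AB}
A(\xi)=\int_{-\infty}^\xi e^{-d_\phi}\,(u_0+w_0e^\phi)\,d\zeta,\qquad
B(\xi)=\int_\xi^{\infty}e^{-d_\phi}\,(u_0-w_0e^\phi)\,d\zeta .
\end{equation}
Then $A_\xi=u_0+e^\phi(w_0-A)$ and $B_\xi=-u_0+e^\phi(w_0+B)$. Thus
$U=\frac12(A+B)$ and $Z=\frac12(B-A)$ satisfy
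\begin{equation}
\label{UZ}
U_\xi=e^\phi(w_0+Z),\qquad Z_\xi=e^\phi U-u_0 .
\end{equation}

\begin{lemma}
\label{lem:AB}
The pair $(U,Z)$ is linear in $u_0$ and is the only bounded solution of
\eqref{UZ}. If $\nh\phi,\nh\psi\le\rho$, then
\begin{align*}
\|(U,Z)[\phi]\|_{H^1}&\le C_\rho\|u_0\|_{H^{3/2}},\\
\|(U,Z)[\phi]-(U,Z)[\psi]\|_{H^1}&\le C_\rho\|u_0\|_{H^{3/2}}\nh{\phi-\psi}.
\end{align*}
\end{lemma}

\noindent{\bf Proof.}
By Jensen's inequality, $\int_Ie^\phi\ge e^{-\|\phi\|_{L^2}}$ on each unit
interval $I$. Hence $e^{-d_\phi}\le Ce^{-2c|\xi-\zeta|}$, with $c,C$ depending
on $\rho$. By \eqref{exp-lip},
$|d_\phi-d_\psi|\le C(1+|\xi-\zeta|)\nh{\phi-\psi}$, and so
\[
|e^{-d_\phi}-e^{-d_\psi}|\le Ce^{-c|\xi-\zeta|}\nh{\phi-\psi}.
\]
Since $w_0\in L^2\cap L^4$, the functions $u_0\pm w_0e^\phi$ are bounded in
$L^2$ and depend on $\phi$ in a Lipschitz way. Young's inequality gives both
estimates in $L^2\cap L^\infty$. The estimates for the derivatives follow from
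\eqref{UZ}, after writing $e^\phi=1+(e^\phi-1)$.

The homogeneous system has the solutions
$U\pm Z=c_\pm\exp(\pm\int_0^\xi e^\phi)$. These are unbounded unless
$c_\pm=0$. \qed

\medskip
We now consider the initial value problem
\begin{equation}
\label{ode}
\phi_t=kU^{k-1}(w_0+Z),\qquad \phi(0)=0 .
\end{equation}
The space $H^1$ is an algebra and its elements are multipliers of $H^{1/2}$. So
the right side of \eqref{ode} is a map $H^{1/2}\times H^{3/2}\to H^{1/2}$ of
$(\phi,u_0)$ which is Lipschitz on bounded sets. On $\{\nh\phi\le1\}$, its size
and its Lipschitz constant in $\phi$ are at most $C\|u_0\|_{H^{3/2}}^k$.

Picard's theorem gives a maximal solution $\phi\in C^1([0,T^*);H^{1/2})$ which
depends continuously on $u_0$. It satisfies $\nh{\phi(t)}\le1$ for
$t\le c\|u_0\|_{H^{3/2}}^{-k}$. If $T^*<\infty$, then $\nh{\phi(t)}$ is
unbounded.

\step{Returning to the variable $x$.}
Put $W=w_0+Z$ and
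\[
q(\xi,t)=\xi+\int_0^tU^k(\xi,t')\,dt' .
\]
By \eqref{UZ} and \eqref{ode}, $(U^k)_\xi=e^\phi\phi_t=\p_te^\phi$. Hence
$q_\xi=e^\phi$ and $q(\cdot,t)\in\mathcal Q$. Define $u=U\circ q^{-1}$. Then
\begin{equation}
\label{ux}
u_x=(w_0+Z)\circ q^{-1}.
\end{equation}
At $t=0$ the bounded solution of \eqref{UZ} is $(u_0,0)$, so $u(0)=u_0$.

Lemmas \ref{lem:comp} and \ref{lem:AB}, applied to $u$ and $u_x$, give
\eqref{size}. They also show that $u(t)\in H^{3/2}$ is jointly continuous in
$(t,u_0)$. Thus $u\in C([0,T];H^{3/2})$ for every $T<T^*$, and the
data-to-solution map is continuous. Since $Z$ is bounded, \eqref{ux} also shows
that $u(t)$ is Lipschitz if and only if $u_0$ is.

\step{Verifying the equation.}
Write $\langle m,\psi\rangle=\int(u\psi+u_x\psi_x)\,dx$. If $\psi\in H^{3/2}$,
then $\psi\circ q\in H^1$. Changing variables and using the equation for $Z$ in
\eqref{UZ}, we get
\begin{equation}
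\label{push}
\langle m(t),\psi\rangle
=\int\big[e^\phi U\,\psi(q)+(w_0+Z)\,\p_\xi\psi(q)\big]d\xi
=\langle m_0,\psi\circ q\rangle .
\end{equation}
Now let $\psi$ be a test function. The map $t\mapsto\psi\circ q$ is $C^1$ into
$H^1$, with derivative $(u^k\psi_x)\circ q$. Applying \eqref{push} twice,
\[
\frac d{dt}\langle m,\psi\rangle=\langle m,u^k\psi_x\rangle
=\int\big[(u^{k+1}+ku^{k-1}u_x^2)\psi_x+u^ku_x\psi_{xx}\big]dx .
\]
This is equation \eqref{eq} with $b=k$, tested against $\psi-\psi_{xx}$. So $u$
is a solution, and only the uniqueness in Theorem \ref{thm:wp} remains.

\section{Characteristics and uniqueness}
\label{sec:4}

The two lemmas of this section hold for all $b$. For a solution $u$ in $H^1$ put
\[
F=\p_xD^{-2}f_1+D^{-2}f_2,\qquad R=D^{-2}f_1+\p_xD^{-2}f_2 .
\]
Then $u_t+u^ku_x=-F$ and
\begin{equation}
\label{FR}
F_x=R-f_1,\qquad
\|F\|_{L^\infty}+\|R\|_{L^\infty}\le C\big(\|f_1\|_{L^1}+\|f_2\|_{L^1}\big).
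\end{equation}
The last quantity is integrable in time. A {\it characteristic} is a $C^1$ curve
with $y'=u(y,t)^k$. By Peano's theorem, at least one starts from each point. We
write $g^\ee=\chi_\ee*g$ for a standard mollification in $x$. The first lemma is
a version of a result of Dafermos \cite{daf}.

\begin{lemma}
\label{lem:char}
Along every characteristic, $u(y(t),t)$ is absolutely continuous with derivative
$-F(y(t),t)$.
\end{lemma}

\noindent{\bf Proof.}
We have
\[
\frac d{dt}u^\ee(y(t),t)=-F^\ee(y)
+\int\chi_\ee(y-x)\big(u(y)^k-u(x)^k\big)u_x(x)\,dx .
\]
The integral is bounded by
\[
\frac C\ee\Big(\int_{|x-y|<\ee}|u_x|\,dx\Big)^2\le C\int_{|x-y|<\ee}u_x^2\,dx .
\]
Integrate in $t$ and let $\ee\to0$, using dominated convergence. \qed

\begin{lemma}
\label{lem:lag}
Let $u$ be a solution in $H^{3/2}$. On some interval $[0,T_0]$ there are maps
$q(\cdot,t)\in\mathcal Q$ with $q(\xi,0)=\xi$ and $q_t=u^k\circ q$, such that
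$\phi=\log q_\xi$ is Lipschitz in $t$ with values in $H^{1/2}$. For almost every
$\xi$, the functions $\phi$, $U=u\circ q$ and $W=u_x\circ q$ have versions
which are absolutely continuous in $t$, and
\begin{equation}
\label{ricc}
\phi_t=kU^{k-1}W,\qquad
W_t=\frac{k-b}2U^{k-1}W^2+\frac b{k+1}U^{k+1}-R\circ q .
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $V=u^k\in C([0,T];H^{3/2})$, let $q^\ee$ be the flow of $V^\ee$, and let
$\phi^\ee=\log q^\ee_\xi$. Then $\phi^\ee_t=V^\ee_x\circ q^\ee$. By Lemma
\ref{lem:comp}, $\nh{\phi^\ee_t}\le C\|V\|_{H^{3/2}}$ as long as
$\nh{\phi^\ee}\le1$. Both bounds therefore hold on an interval $[0,T_0]$
independent of $\ee$.

By the theorems of Arzel\`a-Ascoli and Rellich, along a subsequence
$q^\ee\to q$ locally uniformly and $\phi^\ee\to\phi$ in
$C([0,T_0];L^2_{loc})$. The limit $\phi$ is Lipschitz into $H^{1/2}$, and
$q_\xi=e^\phi$, $q_t=V\circ q$. For a bounded interval $I$,
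\[
\int_I|g\circ q^\ee|\,d\xi
\le\|g\|_{L^2(q^\ee(I))}\Big(\int_Ie^{-\phi^\ee}d\xi\Big)^{1/2}
\le C_I\|g\|_{L^2}.
\]
Approximating by continuous functions, we see that $g_\ee\to g$ in $L^2$ implies
$g_\ee\circ q^\ee\to g\circ q$ in $L^1_{loc}$. This gives the equation for
$\phi$, in integrated form.

By \eqref{FR}, $w=u_x$ satisfies $w_t+(Vw)_x=f_1-R$. Hence
\[
w^\ee_t+V^\ee w^\ee_x=(f_1-R)^\ee-V^\ee_xw^\ee+r^\ee,\qquad
r^\ee=\p_x\big(V^\ee w^\ee-(Vw)^\ee\big).
\]
As in \cite{dl}, we write
\[
r^\ee=V_x^\ee w^\ee+(V^\ee-V)w^\ee_x
+\int\chi_\ee'(x-y)\big(V(x)-V(y)\big)w(y)\,dy .
\]
This shows that $\|r^\ee\|_{L^2}\le C\|V_x\|_{L^4}\|w\|_{L^4}$. Since
$r^\ee\to0$ for smooth $V$ and $w$, we get $r^\ee\to0$ in $L^2$, boundedly in
$t$. Compose with $q^\ee$, integrate in $t$ and let $\ee\to0$. The result is
$W_t=(f_1-R-V_xw)\circ q$ in integrated form, which is the second equation in
\eqref{ricc}. \qed

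\step{End of the proof of Theorem \ref{thm:wp}.}
Let $b=k$ and let $u$ be any solution in $H^{3/2}$. Now $f_2=0$ and $F=R_x$. By
\eqref{ricc}, the function
\[
Z=W-w_0=\int_0^t\Big(\frac k{k+1}U^{k+1}-R\circ q\Big)dt'
\]
is bounded. We have $U_\xi=e^\phi W$, and Lemma \ref{lem:char} gives
\[
Z_\xi=\int_0^te^\phi\big(kU^kW-F\circ q\big)dt'
=\int_0^t\p_t(e^\phi U)\,dt'=e^\phi U-u_0 .
\]
So $(U,Z)$ is the bounded solution of \eqref{UZ}, and $\phi$ solves \eqref{ode}.
Therefore $u$ agrees on $[0,T_0]$ with the solution of Section \ref{sec:3}. Two
solutions with the same datum thus agree for a short time. Restarting the
argument at the end of their maximal interval of agreement shows that they agree
as long as both exist. \qed

\section{Global solutions for $k\le2$}
\label{sec:5}

Let $b=k$, and let $u$ be the solution constructed on $[0,T^*)$. Define
\[
\sigma(t)=k\int_0^t\|u\|_{L^\infty}^{k-1}dt',\qquad
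Y(t)=\sup_\xi\int_\rr e^{-d_\phi(\xi,\zeta)}\big(|u_0|+|w_0|e^\phi\big)d\zeta .
\]
By \eqref{AB}, the functions $|A|$, $|B|$, $|U|$ and $|Z|$ are at most $Y$.

\begin{proposition}
\label{prop:apriori}
There is a constant $C$, depending on $u_0$, such that on $[0,T^*)$
\begin{equation}
\label{apriori}
\|u(t)\|_{L^\infty}\le Y(t)\le C\big(1+\sigma(t)\big).
\end{equation}
If $T^*<\infty$, then $\sigma(t)\to\infty$ as $t\to T^*$.
\end{proposition}

\noindent{\bf Proof.}
Let $\beta(t)=k\int_0^t\|u\|_{L^\infty}^{k-1}Y\,dt'$. By \eqref{ode},
\begin{equation}
\label{phi-bd}
|\phi|\le\sigma|w_0|+\beta,\qquad |q-\xi|\le\beta .
\end{equation}
So $d_\phi\ge|\xi-\zeta|-2\beta$. On the circle we also have
$d_\phi\ge|\xi-\zeta|-2\pi$. By the Cauchy-Schwarz inequality, the contribution
of $u_0$ to $Y$ is at most $C(1+\sqrt\beta)$.

For the contribution of $w_0$, take $\alpha$ from \eqref{exp-sq} with $f=w_0$,
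and put
\[
N=1+\frac{2(\sigma+1)}\alpha+\sqrt{\frac{2\beta}\alpha}.
\]
Since $\int e^{-d_\phi}e^\phi d\zeta=2$, the set $\{|w_0|\le N\}$ contributes at
most $2N$. On $\{|w_0|>N\}$ we have
\[
|w_0|e^\phi\le e^{(\sigma+1)|w_0|+\beta}\le e^{\alpha w_0^2},
\]
so this set contributes a constant. Therefore $Y\le C\Lambda$, where
$\Lambda=1+\sigma+\sqrt\beta$. As $\Lambda$ is nondecreasing,
$\beta\le C\sigma\Lambda$. This gives $\Lambda\le C(1+\sigma)$ and proves
\eqref{apriori}.

Suppose that $T^*<\infty$ and $\sigma\le\sigma_0$. Then $Y$ and $\beta$ are
bounded. By \eqref{phi-bd}, $e^{-d_\phi}\le Ce^{-|\xi-\zeta|}$ and
$e^\phi\le C(1+g)$, where $g=e^{\sigma_0|w_0|}-1\in L^2\cap L^4$. From
\eqref{AB} and \eqref{UZ}, $U$ and $Z$ are bounded in $L^2\cap L^\infty$ and
then in $H^1$. So $\phi_t$, and with it $\phi$, is bounded in $H^{1/2}$. This
contradicts the maximality of $T^*$. \qed

\step{Proof of Theorem \ref{thm:global}(a) for $k\le2$, and of (c).}
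If $k=1$, then $\sigma=t$. If $k=2$, then \eqref{apriori} gives
$\sigma'\le C(1+\sigma)$. In both cases $T^*=\infty$. Continuous dependence on
every interval $[0,T]$ was shown in Section \ref{sec:3}.

If $m_0$ is a finite measure, then by \eqref{push} $m(t)$ is a measure of the
same total variation. So $u=G*m$ is bounded, and $T^*=\infty$ for every $k$.
\qed

\section{Blow-up for $k\ge3$}
\label{sec:6}

In this section we work on the line with $b=k\ge3$. We take
$u_0=-G'*\mu_0$, where $\mu_0\in H^{1/2}$ is nonnegative and compactly supported
in $(-\infty,0]$. Then $u_0\in H^{3/2}$ and $m_0=-\mu_0'$. By \eqref{push},
$m=-\mu_x$ with $\mu=\mu_0\circ q^{-1}$. Setting $\bar\mu=G*\mu$, we have
\begin{equation}
\label{umu}
u=-\bar\mu_x=\frac12\int\operatorname{sgn}(x-y)e^{-|x-y|}\mu(y)\,dy,\qquad
u_x=\mu-\bar\mu .
\end{equation}
We call $a(t)=q(0,t)$ the {\it front}. Its height is
$h(t)=u(a,t)=\bar\mu(a,t)>0$. The distance $z=a-q(\xi,t)$ from the particle
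$\xi$ to the front satisfies
\begin{equation}
\label{zphi}
z_t=h^k-U^k,\qquad\text{while}\qquad
\phi_t=kU^{k-1}(\mu_0-\bar\mu\circ q).
\end{equation}

The idea is as follows. A long plateau $\mu=N$ ending at the front produces a
peakon of height $N/2$. A slightly higher spike of width $e^{-S}$ just behind
the front is stretched at a rate comparable to $N^k$. It becomes the new plateau
after a time of order $S/N^k$. Such a spike can be small in $H^{1/2}$ when
$S\gg N^2$. For $k>2$ we can therefore arrange infinitely many spikes whose
norms and times are both summable.

\step{Initial data.}
We fix a small $\eta>0$, depending on $k$, and then a large $N_0$, depending on
$\eta$. In this section $c$, $C$ and $O(\cdot)$ depend only on $k$. Let
\[
\ee=\eta^2,\quad L=\log(1/\eta),\quad N_j=(1+\eta)^jN_0,\quad
S_j=N_j^{5/2},\quad \Delta_j=N_j^{9/4}.
\]
Choose $\xi_j\nearrow0$ so that the {\it cells} $I_j=[\xi_j,\xi_{j+1}]$ have
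lengths
\[
|I_0|=S_0^2,\qquad |I_j|=2e^{\Delta_j-S_j}\quad(j\ge1).
\]
For $j\ge1$, let $c_j$ be the center of $I_j$ and define on $I_j$
\begin{equation}
\label{spike}
\mu_0(\xi)=N_j\min\Big\{1,\ \frac1{\Delta_j}\log\frac{|I_j|}{2|\xi-c_j|}\Big\}.
\end{equation}
This function vanishes at the ends of $I_j$. It equals $N_j$ on the {\it top}
$|\xi-c_j|\le e^{-S_j}$. On the left half of $I_1$ we replace it by its maximum
with $N_0$. We let $\mu_0=N_0$ on $I_0$, let $\mu_0$ increase linearly from $0$
to $N_0$ on $[\xi_0-1,\xi_0]$, and let $\mu_0=0$ elsewhere.

The spike \eqref{spike} is the trace of Moser's radial function \cite{mo} on a
small disc, whose Dirichlet integral is $2\pi N_j^2/\Delta_j$. Its $H^{1/2}$
norm is thus at most $CN_j^{-1/8}$. These norms are summable, and the rest of
$\mu_0$ is Lipschitz. Hence $\mu_0\in H^{1/2}$.

\step{The stages.}
Let $\ell_j(t)=|q(I_j,t)|$ and $t_0=0$. For $j\ge1$, let $t_j$ be the first time
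at which $z(\xi_j,t)=\ee$. If there is no such time, the condition $t\le t_j$ is
understood to be void. We call $t_j\le t\le t_{j+1}$ {\it stage $j$}. Since $q$
is continuous, each compact subinterval of $[0,T^*)$ meets finitely many stages.
The sets of low particles are
\[
\mathcal B_i=\{\xi\in I_i:\ \mu_0(\xi)<(1-10\eta)N_i\},\qquad
\mathcal B=\bigcup_{i\ge1}\mathcal B_i .
\]

\begin{proposition}
\label{prop:boot}
Throughout every stage $j$ we have
\begin{itemize}
\item[(H1)] $|q(\mathcal B,t)|\le\ee^2$;
\item[(H2)] $\int_{q(\xi_{j+2},t)}^{a(t)}\mu\,dx\le1$;
\item[(H3)] $\ell_i\ge L$ for $i=0$ and for all $i<j$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.}
These quantities are continuous in $t$, and at $t=0$ the bounds hold with a
factor $2$ to spare. So we assume (H1)--(H3) on $[0,t']$, and prove that they
hold there with a factor $2$ to spare. If $t'=t_{j+1}$, we assume at $t'$ only
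the conditions of stage $j$, and we also prove $\ell_j(t')\ge2L$. This allows
the argument to pass to the next stage. All times below lie in $[0,t']$.

\step{Step 1: The profile.}
Fix a time in stage $j$ and write $N=N_j$. Let $n(x)=N_{\min\{i,j\}}$ on
$q(I_i)$, let $n(a)=N$, and let $n=N_0$ to the left of $q(\xi_0)$. By (H3),
\[
n(y)\le(1+\eta)^{1+|x-y|}\,n(x),\qquad x,y\le a .
\]
On $[q(\xi_0),a]$ we have $|\mu-n|\le C\eta n$ outside two sets. The first is
the part of $q(\mathcal B)$ to the left of $q(\xi_{j+2})$. It has measure at
most $\ee^2$, and $|\mu-n|\le2n$ on it. The second is $[q(\xi_{j+2}),a]$, over
which $\int|\mu-n|\le1+\ee N$ by (H2). To the left of $q(\xi_0)$ we have
$0\le\mu\le N_0$. Since $e^{-\ell_0}\le\eta$, it follows that
\[
\int_{-\infty}^ae^{-|x-y|}\,|\mu(y)-n(x)|\,dy\le C\eta\,n(x),\qquad
q(\xi_1)\le x\le a .
\]
For such $x$, and with $z=a-x$, formula \eqref{umu} now gives
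\begin{equation}
\label{profile}
u=\tfrac12n(x)\big(e^{-z}+O(\eta)\big),\qquad
\bar\mu=n(x)\big(1-\tfrac12e^{-z}+O(\eta)\big).
\end{equation}
In particular,
\begin{equation}
\label{height}
0.49N\le h\le0.51N .
\end{equation}
The same bounds on $\mu$ give $|u|\le\bar\mu\le CN_0$ at $q(\xi_0)$, and
$|u|\le CN$ everywhere.

If $z\le\ee$, then $\int_x^a\mu\le\ee N_{j+1}+1\le C\ee N$. Integrating
$u_x=\mu-\bar\mu$ and $\bar\mu_x=-u$, we obtain
\begin{equation}
\label{inner}
u=h+O(\ee N),\qquad \bar\mu=h+O(\ee N)\qquad\text{for } z\le\ee .
\end{equation}

Next we claim that every particle $\xi\ge\xi_1$ satisfies
\begin{equation}
\label{outflow}
z_t\ge c\min\{z,1\}\,N^k\qquad\text{whenever } z\ge\ee .
\end{equation}
For $z\ge1/10$ this follows from \eqref{zphi} and \eqref{profile}, since
$n\le N$. Let $\ee\le z\le1/10$. By (H3), the interval $[x,a]$ meets only cells
of index at least $j-1$. On this interval we therefore have $\mu\ge0.9N$ outside
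$q(\mathcal B)$, and $\bar\mu\le0.6N$, $u\ge0.4N$ by \eqref{profile}. Hence
\[
h-u(x)=\int_x^a(\mu-\bar\mu)\,dy\ge0.9N(z-\ee^2)-0.6Nz\ge0.2Nz,
\]
which proves \eqref{outflow}.

Thus a particle of $I_i$, $i\ge1$, stays in the {\it inner layer} $z\le\ee$
until a time in $[t_i,t_{i+1}]$. After that, its distance to the front
increases.

\step{Step 2: The inner layer.}
Let $\tau(t)=k\int_0^th^{k-1}dt'$, and note that $ka=k\int_0^th^kdt'$. While a
particle $\xi\in I_i$, $i\ge1$, is in the inner layer, \eqref{zphi} and
\eqref{inner} give
\begin{equation}
\label{phi-inner}
\phi=\mu_0\tau-ka+O(\ee N_i\tau).
\end{equation}
Put $E_i=N_i\tau-ka-S_i$. For $t\le t_i$, the image of the top of $I_i$ has
length at most $\ee$. By \eqref{phi-inner}, this forces $E_i\le C\ee N_i\tau$.
Since $ka\le0.51N_i\tau$ by \eqref{height}, we get $N_i\tau\le2.1S_i$. We now
use \eqref{phi-inner} on the top and on the whole cell, with
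$\Delta_i\le\ee S_i$, and find
\begin{equation}
\label{Ei}
N_i\tau\le2.1S_i,\qquad E_i\le C\ee S_i,\qquad
\log\ell_i=E_i+O(\ee S_i)\qquad(t\le t_i).
\end{equation}

Let $l>i$ and $r=N_l/N_i$. Since $r^{5/2}-1\ge\frac52(r-1)$, for $t\le t_i$ we
have
\[
(N_l-N_i)\tau\le2.1(r-1)S_i\le0.84\,(S_l-S_i).
\]
Also $S_l-S_i\ge2\eta S_l$. Therefore
\begin{equation}
\label{El}
E_l\le-0.3\,\eta S_l,\qquad \ell_l\le e^{-\eta S_l/4}\qquad(t\le t_i,\ l>i).
\end{equation}
Taking $i=j+1$, we see that in stage $j$
\begin{equation}
\label{H2better}
\sum_{l\ge j+2}N_l\ell_l\le\ee/2,
\end{equation}
if $N_0$ is large. This improves (H2).

\step{Step 3: Duration of the stages.}
In stage $j$ we have $\tau\le2.1N_{j+1}^{3/2}$ and $h\ge0.49N_j$. So
$h\ge c\max\{N_i,\tau^{2/3}\}$ for $t\ge t_i$. Because $k\ge3$, it follows that
for all $i\ge0$
\begin{equation}
\label{time-up}
t-t_i\le C\int_0^\infty\max\{N_i,\tau^{2/3}\}^{1-k}\,d\tau
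\le C\,\frac{S_i}{N_i^k}.
\end{equation}

Suppose that $i\ge1$ and that $t_{i+1}$ is reached. At that time
$\ell_{i+1}\ge\ee/2$ by \eqref{H2better}, so $E_{i+1}\ge-C\ee S_{i+1}$ by
\eqref{Ei}. At time $t_i$ we have $E_{i+1}\le-0.3\eta S_{i+1}$ by \eqref{El}. In
between, $E_{i+1}'\le CN_i^k$. Hence
\begin{equation}
\label{time-low}
t_{i+1}-t_i\ge c\,\eta\,\frac{S_i}{N_i^k}.
\end{equation}

\step{Step 4: Particles which have left the front.}
Let $\xi\in I_i$, $i\ge1$. While $\ee\le z\le L$, we have
$|\phi_t|\le CN^k\le C\ee^{-1}z_t$ by \eqref{outflow}. So $\phi$ changes there
by at most $CL/\ee\le\eta^2S_i$.

When $z\ge L$, formula \eqref{profile} gives $|U|\le C\eta N_i$ and
$|\mu_0-\bar\mu|\le CN_i$. As $k\ge3$, this yields
$|\phi_t|\le C\eta^2N_i^k$ and $|q_t|\le C\eta^3N_i^k$. In view of
\eqref{time-up}, we conclude:
\begin{itemize}
\item after the particle leaves the inner layer, $\phi$ changes by at most
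$C\eta^2S_i$;
\item after the particle reaches $z=L$, it moves by at most $C\eta^3S_i$.
\end{itemize}

\step{Step 5: Improving (H1).}
Let $\xi\in\mathcal B_i$ be in the inner layer. Then $t\le t_{i+1}$, and so
$N_i\tau\le3S_i$. If $N_i\tau\le S_i/2$, then \eqref{phi-inner} gives
$\phi\le0.6S_i$. Otherwise, \eqref{phi-inner} and \eqref{Ei} give
\[
\phi\le E_{i+1}+S_{i+1}-5\eta S_i+C\ee S_i\le(1-2\eta)S_i,
\]
where we used $S_{i+1}=(1+\frac52\eta+O(\eta^2))S_i$. By Step 4,
$\phi\le(1-\frac32\eta)S_i$ on $\mathcal B_i$ at all times. Thus
\[
|q(\mathcal B_i,t)|\le2e^{\Delta_i-\frac32\eta S_i}\le e^{-\eta S_i}.
\]
The sum over $i$ is at most $\ee^2/2$ if $N_0$ is large.

\step{Step 6: Improving (H3).}
Let $i\ge1$ and $t\ge t_{i+1}$. By \eqref{outflow}, the particle $\xi_i$ reaches
$z=1$ within a time $C/(\ee N_i^k)$ after $t_i$. It then recedes with speed at
least $cN_i^k$. By \eqref{time-low}, $z(\xi_i,t)\ge c\eta S_i$. So
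$\ell_i\ge c\eta S_i-L$ as long as $z(\xi_{i+1},t)\le L$. Afterwards Step 4
applies to both ends of the cell. At all times $t\ge t_{i+1}$ we therefore have
\[
\ell_i\ge c\eta S_i-L-C\eta^3S_i\ge2L .
\]
Finally, the ends of $I_0$ move with speed at most $CN_0^k$. By
\eqref{time-up}, $\ell_0\ge S_0^2-CS_0\ge2L$. \qed

\step{Proof of Theorem \ref{thm:global}(b).}
By Proposition \ref{prop:boot}, the estimates of Steps 1--6 hold on all of
$[0,T^*)$. Taking $i=0$ in \eqref{time-up} gives
$T^*\le CN_0^{5/2-k}<\infty$.

If there were a last stage $j$, then $|u|\le CN_j$ on $[0,T^*)$, contradicting
Proposition \ref{prop:apriori}. So every stage occurs, and $t_j\to T^*$. By
\eqref{height}, $\|u(t)\|_{L^\infty}\ge h(t)\to\infty$. By \eqref{time-low}, the
front advances by at least $c\eta S_j$ in stage $j$, so $a(t)\to\infty$ as well.
Since $\lambda u(x,\lambda^kt)$ is a solution for every $\lambda>0$, the datum
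can be made arbitrarily small. \qed

\section{Non-existence and ill-posedness}
\label{sec:7}

We return to general $b$, on the line or the circle, and put
\[
\theta=\frac{3k-b}{2k}=s_*-\frac12 .
\]
The coefficient of $u^{k-1}u_x^2$ in $f_1$ is then $k\theta$. We will use the
following elementary fact. If $p$ is absolutely continuous on $[0,t_0]$ and
$p'\ge cp^2-\gamma$ wherever $p>0$, with $0\le\gamma\in L^1$, then
\begin{equation}
\label{riccati-bd}
p(0)\le\|\gamma\|_{L^1}+\frac1{ct_0}.
\end{equation}
Indeed, otherwise $\tilde p=p-\int_t^{t_0}\gamma$ stays positive, satisfies
$\tilde p'\ge c\tilde p^2$, and blows up before $t_0$.

\begin{proposition}[Necessary conditions for existence]
\label{prop:nec}
Let $u$ be a solution in $H^1$ with $u_0(x_0)>0$.
\begin{itemize}
\item[(i)] If $0<\alpha\le1$ and $\alpha<\theta$, there is $C$ such that
$u_0(y)-u_0(x)\le C(y-x)^\alpha$ for all $x<y$ near $x_0$.
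\item[(ii)] If $u$ is a solution in $H^{3/2}$ and $b\ne k$, then $(k-b)u_0'$ is
essentially bounded above near $x_0$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.}
(i) Choose a rectangle $|x-x_0|\le2r$, $0\le t\le t_0$, with $r\le1/4$ and
$t_0\sup|u|^k\le r$. Take it so small that on it $u>0$ and
$\kappa_-\le u^{k-1}\le\kappa_+$, where
$\theta'=\theta\kappa_-/\kappa_+>\alpha$.

Let $y_1,y_2$ be characteristics starting from points $x<y$ in
$[x_0-r,x_0+r]$. They stay in the rectangle. Put
\[
d=y_2-y_1,\qquad \delta=u(y_2)-u(y_1),\qquad p=\delta/d^\alpha .
\]
We may assume $\delta(0)>0$. While $\delta>0$, we have
$k\kappa_-\delta\le d'\le k\kappa_+\delta$. Lemma \ref{lem:char}, \eqref{FR} and
the Cauchy-Schwarz inequality give
\[
\delta'=\int_{y_1}^{y_2}(f_1-R)\,dx
\ge k\theta\kappa_-\frac{\delta^2}d-\gamma(t)d
\ge\theta'\delta\,\frac{d'}d-\gamma(t)d,
\]
where $\gamma\in L^1$ does not depend on $x$ and $y$. Since $d\le1$ and
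$\alpha\le1$,
\[
p'\ge(\theta'-\alpha)\,p\,\frac{d'}d-\gamma\ge cp^2-\gamma .
\]
If $p(0)>\|\gamma\|_{L^1}$, this keeps $\delta$ positive on $[0,t_0]$. Then
$d\ge y-x$, so $p$ is absolutely continuous there. In every case
\eqref{riccati-bd} holds, and this is the claim.

(ii) By Lemma \ref{lem:lag}, for almost every $\xi$ near $x_0$ the function
$p=(k-b)W(\xi,\cdot)$ is absolutely continuous, with
\[
p'=\tfrac12U^{k-1}p^2+O(1)\ge cp^2-C .
\]
This holds on an interval $[0,t_0]$, and $t_0$, $c$, $C$ are independent of
$\xi$. Apply \eqref{riccati-bd}. \qed

\step{Proof of Theorem \ref{thm:ill}(a).}
If $s<3/2$, choose $\alpha$ with $s-\frac12<\alpha<\min\{1,\theta\}$. If
$s=3/2$, let $\alpha=1$. The equation is invariant under $u\mapsto-u$ for even
$k$, and under $u\mapsto-u(-x,t)$ for odd $k$. So by Proposition
\ref{prop:nec}, every nonzero datum which has a solution lies in one of the
closed sets
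\[
\big\{v\in H^s:\ \pm\big(v(y)-v(x)\big)\le n(y-x)^\alpha
\ \text{ for all } x<y \text{ in } J\big\}.
\]
Here $n\in\mathbb N$ and $J$ is an interval with rational endpoints.

Suppose that one of these sets has an interior point $v$. We may take $v$
smooth. Then $v+g$ and $v-g$ lie in the set for all small $g\in H^s$. This would
embed $H^s$ in the functions which are H\"older continuous of order $\alpha$ on
$J$. There is no such embedding when $\alpha>s-\frac12$, or when $s=3/2$ and
$\alpha=1$. So the sets are nowhere dense. \qed

\step{Proof of Theorem \ref{thm:ill}(b).}
As in \cite{hhk}, we use an asymmetric 2-peakon collision, but we do not need to
integrate the peakon system. Now $\theta\le s-\frac12<1$. Let $K(x)=e^{-|x|}$ on
the line. On the circle let $K(x)=\cosh(|x|-\pi)/\cosh\pi$ for $|x|\le\pi$. The
peakon $K(x-t)$ is a solution. So is the 2-peakon $p_1K(x-y_1)+p_2K(x-y_2)$, as
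long as the peaks are distinct, provided that (see \cite{gh})
\begin{equation}
\label{peakon-ode}
y_j'=u(y_j)^k,\qquad p_j'=(k-b)\,u(y_j)^{k-1}\langle u_x\rangle(y_j)\,p_j .
\end{equation}
Here $\langle u_x\rangle$ is the mean of the one-sided derivatives. These
solutions are continuous in $H^s$, since $s<3/2$.

Given a large $N$, take $y_1(0)=0$ and $y_2(0)=d_0$. Choose the momenta so that
$u_0(0)=1$ and $u_0(d_0)=1-Nd_0$. As $d_0\to0$ with $N$ fixed, $p_1+p_2\to1$ and
$p_1-p_2=Nd_0/(1-K(d_0))$ stays bounded. Hence $u_0\to K$ in $H^s$. We choose
$d_0=d_0(N)\to0$ so that $u_0\to K$ in $H^s$ as $N\to\infty$.

Assume well-posedness near $K$, with time $T$. The solutions $u$ with these data
converge to $K(x-t)$ in $C([0,T];H^s)$, so they are bounded in $H^1$. By
uniqueness, $u$ is the 2-peakon on $[0,T]\cap[0,T')$, where $T'$ is the lifespan
of \eqref{peakon-ode} with distinct peaks. Moreover, there is $t_0\in(0,T)$,
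independent of large $N$, such that $\frac12\le u\le2$ on $[y_1,y_2]$ for
$t\le t_0$. Put
\[
d=y_2-y_1,\qquad u_1=u(y_1),\qquad \delta=u_1-u(y_2),\qquad w=\delta/d .
\]
Then $w(0)=N$. While $w\ge1$, the distance $d$ decreases, and
$\delta\le Cd^{1/2}\le Cd_0^{1/2}$ by the $H^1$ bound.

Away from the peaks, $u_{xx}=u$. So $u_x=-w+O(d)$ and $u=u_1+O(\delta)$ between
the peaks, and $u_x=O(1)$ elsewhere. By \eqref{FR},
$\|R\|_{L^\infty}\le C(1+w^3d)$. Lemma \ref{lem:char} gives
$\delta'=\int_{y_1}^{y_2}(R-f_1)\,dx$, and we obtain
\begin{equation}
\label{logs}
\frac{d'}d=-ku_1^{k-1}w+O(w\delta),\qquad
\frac{\delta'}\delta=-k\theta u_1^{k-1}w+O(w\delta+1).
\end{equation}
Since $\theta<1$, for large $N$ this gives $w'\ge cw^2$. Thus $w$ increases and
$T'\le C/N<t_0$. The momenta stay bounded while $d$ is bounded below, because
$u$ is bounded. Hence $d\to0$ as $t\to T'$.

By \eqref{logs}, $w\delta\le Cd^{-1/2}|d'|$, which is integrable on $[0,T')$. So
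\eqref{logs} shows that $\log(\delta/d^\theta)$ is bounded. Therefore, for some
$c_N>0$,
\[
\delta\ge c_Nd^{\theta}\ge c_Nd^{\,s-1/2}.
\]
On the other hand, $\{u(t):0\le t\le T\}$ is compact in $H^s$. The Sobolev
embedding and the density of smooth functions then give
$\delta=o(d^{\,s-1/2})$ as $d\to0$. This is a contradiction. \qed

\section{The periodic case with $k$ odd}
\label{sec:8}

It remains to prove Theorem \ref{thm:global}(a) on the circle for odd $b=k$.
With the notation of Sections \ref{sec:3} and \ref{sec:5}, define
\[
J(t)=\int_0^{2\pi}\Big(\int_0^\xi u_0\,d\zeta-w_0(\xi)\Big)e^{\phi(\xi,t)}\,d\xi .
\]
Since $\int_0^{2\pi}e^\phi d\xi=2\pi$, Proposition \ref{prop:apriori} gives
$|J|\le C(1+Y)\le C(1+\sigma)$. We differentiate using
$\p_te^\phi=(U^k)_\xi$, integrate by parts, and apply \eqref{push} with
$\psi=u^k$. This yields
\[
J'=U(0,t)^k\int_0^{2\pi}u_0\,d\xi
-\int_0^{2\pi}\big(u^{k+1}+ku^{k-1}u_x^2\big)\,dx .
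\]
For odd $k$, the last integral is at least
$c\|u^{(k+1)/2}\|_{H^1}^2\ge c\|u\|_{L^\infty}^{k+1}$. So
$J'\le C-c\|u\|_{L^\infty}^{k+1}$.

Suppose that $T^*<\infty$. Then
$\int_0^t\|u\|_{L^\infty}^{k+1}dt'\le C(1+\sigma(t))$ on $[0,T^*)$, and
H\"older's inequality gives
\[
\sigma(t)\le C\big(1+\sigma(t)\big)^{\frac{k-1}{k+1}} .
\]
Thus $\sigma$ is bounded, contradicting Proposition \ref{prop:apriori}. Hence
$T^*=\infty$, and the proof of Theorem \ref{thm:global} is complete. \qed

\end{document}
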